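\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\vs}{\vspace{6pt}}
\newcommand{\bit}{\it \bfseries}
\newcommand{\ov}{\overline}
\newcommand{\bd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\area}{\operatorname{area}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\flux}{\operatorname{flux}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Hyperbolic Measures and Smooth Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f:\CC^2\to\CC^2$ be a complex H\'enon map and let $\mu$ be a hyperbolic ergodic measure of $f$. We prove that $\mu$-almost every point is the landing point of an external ray in its unstable manifold. One of the landing rays is {\it smooth} whenever the unstable component of the point is non-degenerate or $\mu$ has positive entropy. The map $f$ is arbitrary: no connectivity, dissipation or uniform hyperbolicity is assumed.
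\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The combinatorial study of polynomial Julia sets rests on Douady's landing theorem: when the Julia set is connected, each repelling periodic point is reached by a periodic external ray \cite{M}. Eremenko and Levin showed that such a point is accessible from the basin of infinity even if the Julia set is disconnected \cite{EL}. Levin and Przytycki showed that the access can be made along an external ray, provided that rays are allowed to break at critical points of the Green's function \cite{LP}. These results have been refined in two directions. Przytycki extended accessibility from periodic points to typical points of any invariant measure with positive Lyapunov exponent \cite{Pr}. Petersen and Zakeri proved that a repelling or parabolic point which lies in a non-degenerate component of the filled Julia set is reached by an unbroken ray \cite{PZ}. This paper establishes both refinements for polynomial automorphisms of $\CC^2$. \vs

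Let $f$ be a {\bit H\'enon map} of degree $d\geq 2$, that is, a finite composition of maps $(z,w)\mapsto(p(z)-aw,z)$ with $a \neq 0$ and $\deg p\geq 2$. Its Green's function $G^+=\lim_{n\to\infty} d^{-n}\log^+\|f^{\circ n}\|$ vanishes precisely on the set $K^+$ of points with bounded forward orbit. An ergodic invariant probability measure $\mu$ is {\bit hyperbolic} if it has one negative Lyapunov exponent and one positive exponent $\chi$. Saddle cycles carry such measures, and every ergodic measure of positive entropy is hyperbolic. For $\mu$-almost every $x$ the unstable manifold $W^u(x)$ is an immersed copy of $\CC$, which plays the role of the dynamical plane. The {\bit external rays} in $W^u(x)$ are the gradient lines of $G^+|_{W^u(x)}$ along which $G^+$ takes all positive values. As in dimension one, they are either smooth or broken at critical points (see \S\ref{pot}). The {\bit unstable component} of $x$ is the connected component of $W^u(x)\cap K^+$ containing $x$. Both landing and connectedness refer to the intrinsic topology of $W^u(x)$. \vs

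External rays for H\'enon maps were developed by Bedford and Smillie for unstably connected maps, where no ray is broken. They showed that almost every ray, in the sense of harmonic measure, lands, and that the landing points are distributed according to the measure of maximal entropy \cite{BS1}. If the map is also uniformly hyperbolic, then all rays land \cite{BS2}. Uniformly hyperbolic maps with disconnected Julia set have been studied by Dujardin and Lyubich \cite{DL}. Our result places no restriction on the map and covers all of its hyperbolic measures. \vs

\noindent
{\bf Main Theorem.} {\it Let $f$ be a H\'enon map of degree $d$ and let $\mu$ be a hyperbolic ergodic measure with positive exponent $\chi$. Then the following holds for $\mu$-almost every $x$.
\begin{enumerate}[leftmargin=*]
\item[(i)] At least one external ray in $W^u(x)$ lands at $x$.
\item[(ii)] If the unstable component of $x$ is non-degenerate, then {\em each} component of $W^u(x)\smallsetminus K^+$ contains a {\em smooth} ray landing at $x$. The number $N$ of these components satisfies $1\leq N\leq 2\log d/\chi$.
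\item[(iii)] If $\mu$ has positive entropy, then exactly one or exactly two rays in $W^u(x)$ land at $x$, and they are smooth.
\end{enumerate}} \vs

The rays in (ii) are selected equivariantly, so they are periodic when $x$ is a saddle point. In general, $f$ acts on rays parametrized by the value of $G^+$ through the formula $(fR)(s)=f(R(s/d))$, and we obtain the following \vs

\noindent
{\bf Corollary.} {\it In cases {\rm (ii)} and {\rm (iii)}, $\mu$ is the image under the landing map of an invariant probability measure on the set of smooth rays, and the landing map is finite-to-one on a set of full measure. If $f$ is dissipative and has connected Julia set, case {\rm (ii)} holds for every hyperbolic ergodic measure.} \vs

The proofs in \cite{LP,Pr,PZ} depend on global features of a polynomial. Deep ray segments are uniformly short, only finitely many singularities lie above a given potential, and non-degenerate periodic components come from polynomial-like maps. None of this is available in the unstable manifolds of a general H\'enon map. We prove instead a statement about stationary families of subharmonic functions (Theorem \ref{abs}). Applied to the Green's function of a polynomial in the linearizing coordinate, it also gives a proof of the repelling case of \cite{PZ} which does not use renormalization. Without an extra hypothesis this statement cannot yield smooth rays, since only broken rays land at the fixed points of $z^2+c$ for real $c>1/4$ \cite{GM,PZ}. \vs

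Several ingredients are borrowed. The use of the Denjoy--Carleman--Ahlfors theorem in the linearizing plane is due to Eremenko and Levin. Bedford and Smillie carried it over to unstable manifolds, and the bound on $N$ is essentially theirs. Our last step adapts the partner argument of Petersen and Zakeri. The new part is the construction of a shrinking trap for the gradient flow, in \S\ref{conn}--\S\ref{trap}. \vs

The method needs both a positive exponent and complete invariance of the basin. It therefore falls short of two harder landing problems: the case of measures with zero exponent, and Przytycki's question about periodic points on the boundary of an arbitrary attracting basin of a rational map \cite{BL}. We make no claim about either.

\section{Preliminaries}\label{sec:prelim}

We take for granted the basic theory of H\'enon maps, as in \cite{BLS,BS1}, and Birkhoff's ergodic theorem. \vs

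\noindent
{\it Convention.} We write $B(r)$ for the disk $\{\zeta\in\CC:|\zeta|<r\}$. Length and area always refer to the cylindrical metric $|d\zeta|/|\zeta|$, and sets of radii are measured by $dt/t$. The objects attached below to a point of a standard probability space are defined by Borel conditions involving auxiliary points and curves. The resulting sets are universally measurable, and choices are made measurably by the Jankov--von Neumann theorem \cite[Theorem 18.1]{K}. Invariant null sets are discarded without comment.

\subsection{Potentials and their rays}\label{pot}

By a {\bit potential} we mean a continuous subharmonic function $u:\CC\to[0,+\infty[$ which is harmonic in $\{u>0\}$, vanishes at $0$, and is not identically zero. The components of $\{u>0\}$ are the {\bit tracts} of $u$. We denote by $K$ the component of $\{u=0\}$ containing $0$, and by $V_s$ the component of $\{u<s\}$ containing $0$. \vs

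A {\bit singularity} is a zero of $\nabla u$ in $\{u>0\}$. Singularities are isolated in $\{u>0\}$, so all but countably many levels $s>0$ are regular. Near a singularity $\omega$ there is a conformal coordinate $w$ in which $u=u(\omega)+\operatorname{Re}(w^m)$ for some $m\geq 2$. Thus $m$ field lines of $\nabla u$ ascend to $\omega$ and $m$ others ascend from it. \vs

A {\bit ray} is a curve $R:\,]0,+\infty[\,\to\CC$ with $u(R(s))=s$ which follows field lines. At the singularities it meets, it must either always take the immediate left turn or always take the immediate right turn. A ray is {\bit smooth} if it meets no singularity and {\bit broken} otherwise. It {\bit lands} at $\zeta$ if $R(s)\to\zeta$ as $s\to 0$. Each singularity lies on finitely many rays, so there are at most countably many broken rays. The local model also shows that, within compact subsets of $\{u>0\}$, a one-sided limit of unbroken field lines obeys the above turning rule. \vs

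The {\bit flux} of a subset $E$ of a regular level curve is $\flux(E)=\int_E|\nabla u|\,|d\zeta|$. Flux is preserved by sliding along field lines. In the coordinates given by the level $s$ and the flux $\theta$, the Euclidean area element is $|\nabla u|^{-2}\,ds\,d\theta$.

\subsection{A growth estimate}

For a subharmonic function $v$ put $M_v(r)=\max_{|\zeta|=r}v(\zeta)$. We use the following form of the Carleman--Tsuji inequality \cite[Theorems III.67 and III.68]{T}.

\begin{lemma}\label{tsuji}
Let $v\geq 0$ be continuous and subharmonic near $\ov{B(R)}$, with a zero on every circle $|\zeta|=t\leq R$. Let $\vartheta(t)$ be the angular measure of $\{v>0\}$ on this circle. If $4r<R$ and $M_v(r)>0$, then
$$
\log\frac{M_v(R)}{M_v(r)}\geq\pi\int_{2r}^{R/2}\frac{dt}{t\,\vartheta(t)}-C_0,
$$
where $C_0$ is an absolute constant.
\end{lemma}

Since $\vartheta\leq 2\pi$, it follows that for an absolute constant $C_1$,
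\begin{equation}\label{half}
M_v(r)\leq C_1\,(r/R)^{1/2}\,M_v(R)\qquad\text{for all}\ r\leq R.
\end{equation}
If $u$ is a potential and $W$ is a component of $\{u>s\}\cap B(R)$, where $R\leq\infty$, we write $u_W$ for the function equal to $u-s$ on $W$ and to $0$ elsewhere. It is continuous and subharmonic in $B(R)$. When $R=\infty$ it is unbounded, by Liouville's theorem.

\subsection{Stationary families}\label{stat}

Let $T$ be an invertible ergodic measure-preserving transformation of a standard probability space $(X,\mu)$, and let $d>1$. A {\bit stationary family} consists of potentials $u_x$ and numbers $\la_x\in\CC\smallsetminus\{0\}$, depending measurably on $x\in X$, such that
\begin{equation}\label{fe}
u_{Tx}(\la_x\zeta)=d\,u_x(\zeta),\qquad \log|\la_x|\in L^1(\mu),\qquad \chi:=\int\log|\la_x|\,d\mu>0.
\end{equation}
We write $M_x$ for $M_{u_x}$ and $K_x$ for the component $K$ of $u_x$, and we put
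$$
\rho:=\frac{\log d}{\chi}.
$$

The function $M_x$ is continuous and unbounded, and it is strictly increasing where it is positive. We may therefore rescale each plane so that $M_x(1)=1$. Then $M_{Tx}(|\la_x|)=d$, so $|\la_x|>1$. The rescaling changes $\log|\la_x|$ by a measurable coboundary. The Birkhoff averages of the new, positive, function converge to its integral. They also converge to $\chi$ along the return times to a set where the logarithm of the scaling factor is bounded. Hence \eqref{fe} holds with the same $\chi$. We use this normalization from now on. \vs

For $n\in\ZZ$ let $\la_x^{(n)}$ be the cocycle generated by $\la_x$, and set $r_n=r_n(x)=|\la_x^{(n)}|^{-1}$. Then $u_{T^nx}(\la_x^{(n)}\zeta)=d^nu_x(\zeta)$. It follows that $M_x(r_n)=d^{-n}$, while $\log r_n=-n\chi+o(n)$ as $n\to\pm\infty$. Consequently
\begin{equation}\label{order}
\frac{\log M_x(r)}{\log r}\to\rho\qquad\text{as}\ r\to 0\ \text{and as}\ r\to\infty.
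\end{equation}

Call a measurable set $E\subset X\times\,]0,+\infty[$ {\bit invariant} if its fibers satisfy $E_{Tx}=|\la_x|E_x$. Its {\bit density} is
$$
\dens(E):=\frac1\chi\int_X\int_{E_x\cap[r_1(x),1]}\frac{dt}{t}\,d\mu(x).
$$
If a sequence of invariant sets increases to the whole space, their densities tend to $1$. By Birkhoff's theorem, for almost every $x$ and all $a>b>0$,
\begin{equation}\label{dens}
\int_{E_x\cap[\e^{-an},\e^{-bn}]}\frac{dt}{t}=\dens(E)\,(a-b)\,n+o(n).
\end{equation}

The next lemma is a substitute for the finite area of the quotient torus of a repelling fixed point.

\begin{lemma}\label{mt}
$\displaystyle\int_X\area\{1\leq u_x<d\}\,d\mu(x)\leq 2\pi\chi$.
\end{lemma}

\begin{proof}
Multiplication by $\la_x^{(n)}$ preserves area. It sends the part of $\{1\leq u_x<d\}$ in the annulus $r_{n+1}\leq|\zeta|<r_n$ to the part of $\{d^n\leq u_{T^nx}<d^{n+1}\}$ in the annulus $r_1(T^nx)\leq|\zeta|<1$. Integrate in $x$, use the invariance of $\mu$, and sum over $n\in\ZZ$. The result is at most the mean area of the annulus $r_1(x)\leq|\zeta|<1$, which is $2\pi\chi$.
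\end{proof}

\subsection{Tracts}\label{tracts}

Since $\diam K_{Tx}=|\la_x|\diam K_x$, recurrence and ergodicity leave two possibilities: either $K_x=\{0\}$ almost everywhere, or $K_x$ is unbounded almost everywhere. We call the family {\bit degenerate} or {\bit non-degenerate} accordingly. In the second case $u_x$ has a zero on every circle about $0$, so Lemma \ref{tsuji} applies.

\begin{lemma}\label{fin}
In a non-degenerate family, almost every $u_x$ has the same number $N\leq 2\rho$ of tracts. Moreover, $D\cap\{u_x>s\}$ is connected for each tract $D$ and each $s>0$.
\end{lemma}

\begin{proof}
Let $W_1,\ldots,W_k$ be distinct components of $\{u_x>s\}$. Their angular measures satisfy $\sum 1/\vartheta_i\geq k^2/(2\pi)$. Adding up the inequalities of Lemma \ref{tsuji} for the functions $u_{W_i}$ gives $k\log M_x(R)\geq(k^2/2)\log R-O(1)$. Hence $k\leq 2\rho$ by \eqref{order}.

Let $N_x(s)$ be the number of these components. As $u_x$ is unbounded on each of them, $N_x(s)$ is non-decreasing in $s$. On the other hand, $N_{Tx}(ds)=N_x(s)$, so $N_x(ds)$ and $N_x(s)$ have the same integral. It follows that $N_x(s)$ is independent of $s>0$, and by ergodicity of $x$. Thus for $0<s<t$ each component of $\{u_x>s\}$ contains exactly one component of $\{u_x>t\}$. The lemma follows, since any two points of a tract are joined in $\{u_x>s\}$ for some $s>0$.
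\end{proof}

We can now state the result from which the Main Theorem will be derived.

\begin{theorem}\label{abs}
In a stationary family, almost every $u_x$ has a ray landing at $0$. If the family is non-degenerate, each tract $D$ of $u_x$ contains a smooth ray $R_{x,D}$ landing at $0$. These rays can be chosen measurably and so that
$$
R_{Tx,\la_xD}(ds)=\la_xR_{x,D}(s)\qquad\text{for all}\ s>0.
$$
\end{theorem}

\subsection{Unstable manifolds}\label{unst}

Let $f$ and $\mu$ be as in the Main Theorem. The function $G^+$ is continuous and plurisubharmonic, it is pluriharmonic where it is positive, and $G^+\circ f=d\,G^+$. The points with bounded full orbit form a compact set, which supports $\mu$. \vs

For almost every $x$ the manifold $W^u(x)$ is biholomorphic to $\CC$ \cite{BLS,JV}. Choose measurably a parametrization $\psi_x:\CC\to W^u(x)$ with $\psi_x(0)=x$ and $\|\psi_x'(0)\|=1$. Then $f(\psi_x(\zeta))=\psi_{f(x)}(\la_x\zeta)$, where $|\la_x|$ is the norm of $Df$ in the unstable direction. The function
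$$
u_x:=G^+\circ\psi_x
$$
is not identically zero. Otherwise all points of $W^u(x)$ would have bounded full orbits and $\psi_x$ would be bounded. Thus the $u_x$ form a stationary family over $T=f$, whose constant $\chi$ is the positive exponent of $\mu$. The external rays in $W^u(x)$ are by definition the $\psi_x$-images of the rays of $u_x$. They depend only on the manifold and not on its base point.

\section{The Proof}\label{sec:proof}

We prove Theorem \ref{abs} first and return to H\'enon maps in \S\ref{end}. When $x$ is fixed, it is often dropped from the notation.

\subsection{The degenerate case}\label{deg}

Suppose $K=\{0\}$. Then $0$ is surrounded by arbitrarily small Jordan curves on which $u>0$, so $\diam V_s\to 0$ as $s\to 0$. The supremum $\sigma(x)>0$ of the levels for which $V_s$ is bounded satisfies $\sigma(Tx)=d\,\sigma(x)$. By recurrence it is infinite, so every $V_s$ is bounded. \vs

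Take regular levels $s_0>s_1>\cdots\to 0$. For each $n$ choose a point of $\bd V_{s_n}$ whose ascending field line $R_n$ meets no singularity; this excludes only countably many points. Since $R_n(s)\in\ov{V_s}$, the line $R_n$ is defined for all $s\geq s_n$. After passing to a subsequence, the points $R_n(s_0)$ either coincide or converge from one side along a level curve. By \S\ref{pot}, the $R_n$ converge locally uniformly on $]0,+\infty[$ to a ray $R$. As $R(s)\in\ov{V_s}$ for all $s$, this ray lands at $0$.

\subsection{Reduction to a single tract}\label{red}

From now on the family is non-degenerate. The pairs $(x,D)$, where $D$ is a tract of $u_x$, form an $N$-to-$1$ extension of $(X,\mu,T)$ under the map $(x,D)\mapsto(Tx,\la_xD)$. This extension has finitely many ergodic components, each projecting onto $\mu$. Over each component, the functions equal to $u_x$ on $D$ and to $0$ elsewhere form a non-degenerate stationary family, which we normalize as before. It suffices to treat these families. By Lemma \ref{fin}, we may therefore assume that
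\begin{equation}\label{one}
\{u_x>s\}\ \text{is connected for every}\ s\geq 0.
\end{equation}

Let $s>0$ be regular, and let $L_s$ be the component of $\{u=s\}$ through a point nearest to $0$. It is a Jordan curve or a properly embedded line. By \eqref{one} it separates $\{u>s\}$ from $0$, and hence from $K$. Since $\{u>s\}$ and $K$ are both unbounded, $L_s$ is a line. By the maximum principle, its side containing $0$ is $V_s$. \vs

We order the points of $L_s$ by traversing it with $V_s$ on the right. For regular $s<t$, the lines $L_s$ and $L_t$ bound a strip. A field line which ascends from $L_s$ to the level $t$ is a crosscut of this strip, and disjoint crosscuts meet $L_s$ and $L_t$ in the same order.

\subsection{Connecting points near the origin}\label{conn}

Condition \eqref{one} says nothing about the size of connecting paths. The following lemma supplies a bound.

\begin{lemma}\label{join}
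Let $0<b<a<\chi$. For almost every $x$, all large $n$ and all $s\in[d^{-n},\sqrt d\,d^{-n}]$, the set $\{u\geq\sqrt d\,s\}\cap B(\e^{-an})$ is contained in a single component of $\{u>s\}\cap B(\e^{-bn})$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ with $\eta\log d<\pi(a-b)/10$. Given integers $k$ and $\ell$, call a radius $t$ {\it good} if
\begin{enumerate}[leftmargin=*]
\item[$\bullet$] the set $\{0<u<M_x(t)/k\}$ has angular measure less than $\eta$ on the circle $|\zeta|=t$, and
\item[$\bullet$] any two points of this circle at which $u\geq M_x(t)/k$ are joined by a path in $\{u>M_x(t)/\ell\}\cap B(\ell t)$.
\end{enumerate}
Each condition defines an invariant set. For given $(x,t)$, the first holds for all large $k$. Once $k$ is fixed, the second holds for all large $\ell$, because a compact subset of the connected open set $\{u>0\}$ lies in a compact path-connected one. We can therefore fix $k$ and $\ell$ so that the good radii have density greater than $9/10$.

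Put $r=\e^{-an}$ and $R=\e^{-bn}$. Let $W$ be a component of $\{u>s\}\cap B(R)$ which meets $\{u\geq\sqrt d\,s\}\cap B(r)$. Then $u_W\leq 1$ and $M_{u_W}(r)\geq(\sqrt d-1)d^{-n}$. Lemma \ref{tsuji}, applied in $B(R/2)$, gives
$$
\pi\int_{2r}^{R/4}\frac{dt}{t\,\vartheta_W(t)}\leq n\log d+O(1),
$$
where $\vartheta_W$ is the angular measure of $W$. So for large $n$ the radii with $\vartheta_W(t)<\eta$ occupy less than one tenth of $[r,R]$.

Now let $W$ and $W'$ be two such components. By \eqref{dens}, for large $n$ there is a good radius $t\in[r,R/\ell]$ at which both have angular measure at least $\eta$. Each of them then contains a point of the circle $|\zeta|=t$ with $u\geq M_x(t)/k$. These two points are joined in $\{u>M_x(t)/\ell\}\cap B(R)$. By \eqref{order} and the inequality $\rho a<\log d$, we have $M_x(t)/\ell\geq M_x(r)/\ell>s$ for large $n$. Hence $W=W'$.
\end{proof}

\subsection{Gates}\label{gates}

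Let $R_*>1$ be a constant, large enough that $M_x(R_*)\geq d$ for all $x$. This is possible by \eqref{half}. Define
$$
A(x):=\area\{1\leq u_x\leq d^2,\ |\zeta|\geq R_*\},\qquad \delta(x):=2\,(c\,d^2)^{1/4}\sqrt{A(x)},
$$
where $c:=2/(\sqrt d-1)$. We have $A(x)>0$ since the lines $L_s$ are unbounded. By Lemma \ref{mt}, $A$ is integrable, and its integral tends to $0$ as $R_*\to\infty$. We fix $R_*$ so large that
\begin{equation}\label{small}
\int_X3\,\delta(x)\,d\mu(x)<\chi.
\end{equation}

\begin{lemma}\label{gate}
For almost every $x$ and every $R\geq R_*$ there is a regular level $s\in[1,\sqrt d]$ with the following properties.
\begin{enumerate}[leftmargin=*]
\item[(i)] Every Borel set $E\subset\{u=s,\ |\zeta|\geq R_*\}$ satisfies $\len(E)^2\leq c\,A\,\flux(E)$.
\item[(ii)] There are points $p^-<p^+$ on $L_s$ such that $L_s\cap\ov{B(R)}$ lies strictly between them. The field lines ascending from $p^\pm$ reach the level $d^2$ without meeting a singularity and without leaving $B(R\e^{3\delta})$.
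\end{enumerate}
\end{lemma}

We call these two arcs of field lines the {\bit gates}.

\begin{proof}
By the coarea formula, the integral of
$$
I(s):=\int_{\{u=s,\ |\zeta|\geq R_*\}}\frac{|d\zeta|}{|\zeta|^2\,|\nabla u|}
$$
over $1\leq s\leq\sqrt d$ is at most $A$. Choose a regular $s$ in this interval with $I(s)\leq cA$. Then (i) is the Cauchy--Schwarz inequality.

The line $L_s$ meets $B(R)$ because $M_x(R)\geq d>s$. After its last visit to $\ov{B(R)}$, it contains an arc $E$ which lies in the annulus $R\e^{\delta}\leq|\zeta|\leq R\e^{2\delta}$ and joins the two boundary circles. By (i), $\flux(E)\geq\delta^2/(cA)$.

Follow the ascending field line from each point of $E$ until it meets a singularity, attains length $\delta$, or reaches the level $d^2$. These lines stay in the annulus $R\leq|\zeta|\leq R\e^{3\delta}$, and only finitely many of them end at a singularity. Suppose all the others attain length $\delta$. Along each of them, the Cauchy--Schwarz inequality gives
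$$
\delta^2\leq d^2\int\frac{du}{|\zeta|^2\,|\nabla u|^2}.
$$
Integrating with respect to flux, we get $\delta^2\flux(E)\leq d^2A$. Hence $\delta^4\leq c\,d^2A^2$, contrary to the definition of $\delta$. So some line reaches the level $d^2$ unbroken and with length less than $\delta$. Let $p^+$ be its foot. The point $p^-$ is found in the same way before the first visit of $L_s$ to $\ov{B(R)}$.
\end{proof}

\subsection{The trap}\label{trap}

We now arrange that the gates at consecutive levels are nested. By \eqref{small}, the function $\beta(x):=3\delta(Tx)-\log|\la_x|$ has negative integral. Set
$$
R(x):=R_*\exp\Big(\sup_{m\geq 0}\ \sum_{j=0}^{m-1}\beta(T^jx)\Big).
$$
Then $R(x)\geq R_*$ and $R(x)\geq\e^{\beta(x)}R(Tx)$. By Birkhoff's theorem, $R(x)$ is finite and $\log R(T^nx)=o(n)$ as $n\to+\infty$. \vs

Apply Lemma \ref{gate} with $R=R(x)$, choosing the level $s(x)$ and the gates measurably. For $n\in\ZZ$, carry the objects chosen for $T^nx$ to the plane of $x$ by the map $\zeta\mapsto\zeta/\la_x^{(n)}$. We obtain regular levels and radii
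$$
s_n:=d^{-n}s(T^nx),\qquad R_n:=r_nR(T^nx),
$$
together with points $p_n^-<p_n^+$ on $L_{s_n}$ and gates ascending from them. By construction,
$$
\sqrt d\,s_n\leq s_{n-1}<d^{2-n},\qquad R_n\e^{3\delta(T^nx)}\leq R_{n-1},
$$
and $\log R_n=-n\chi+o(n)$ as $n\to+\infty$. \vs

Let $J_n$ be the arc $[p_n^-,p_n^+]$ of $L_{s_n}$. Stop the gates from $p_n^\pm$ at the level $s_{n-1}$. They then end on $L_{s_{n-1}}\cap B(R_{n-1})$, which lies in the interior of $J_{n-1}$. The two gates, the {\it bottom} arc $J_n$, and a {\it top} arc contained in the interior of $J_{n-1}$ therefore bound a closed Jordan domain $Q_n$. By the maximum principle, $u<s_{n-1}$ in the interior of $Q_n$.

\begin{lemma}\label{shrink}
For almost every $x$, the sets $Q_n$ shrink to $\{0\}$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
The gates lie in $B(R_{n-1})$, so it suffices to show that the arcs $J_n$ shrink to $\{0\}$. Choose $0<b<a<\chi$ with $b>2\rho(\chi-b)$, and put $t_1:=\e^{-bn}$.

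For large $n$ the two gates lie in $B(\e^{-an})$, and at their upper ends $u\geq\sqrt d\,s_n$. By Lemma \ref{join}, there is a simple arc $\alpha\subset B(t_1)$ from $p_n^-$ to $p_n^+$ on whose interior $u>s_n$. Let $\Omega$ be the Jordan domain bounded by $\alpha\cup J_n$. The set $V_{s_n}$ is connected, unbounded and disjoint from $\bd\Omega$, so it is disjoint from $\Omega$. Thus $\Omega$ is adjacent to $J_n$ on the side where $u>s_n$.

Define $v:=\max\{u-s_n,0\}$ on $\Omega$ and $v:=0$ elsewhere. Away from $\alpha$, and in particular near $\{|\zeta|\geq t_1\}$, the function $v$ is continuous and subharmonic, and $\Delta v$ restricts to the flux measure on $J_n$. Moreover, $v$ vanishes on $K$ and near $\infty$. Put
$$
t_2:=t_1\,\big(d^nM_x(t_1)\big)^2,
$$
which exceeds $t_1$ for large $n$. Applying \eqref{half} to $v(1/\zeta)$, we find that $v\leq C_1d^{-n}$ on the circle $|\zeta|=t_2$. Jensen's formula for $v(1/\zeta)$ then shows that the set $E:=J_n\cap\{|\zeta|\geq\e t_2\}$ satisfies
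$$
\flux(E)\leq 2\pi C_1d^{-n}.
$$

For large $n$ we have $t_2\geq R_*r_n$, so Lemma \ref{gate}(i) applies to $E$ in the plane of $T^nx$. There its flux is multiplied by $d^n$ and its length is unchanged. Since $A$ is integrable, we get
$$
\len(E)^2\leq 2\pi C_1\,c\,A(T^nx)=o(n).
$$
The arc $J_n$ has its endpoints in $B(t_1)$, so it follows that $J_n\subset B(t_2\e^{o(n)})$. Finally, \eqref{order} gives
$$
\log t_2=-\big(b-2\rho(\chi-b)\big)\,n+o(n).
$$
By the choice of $b$, the arcs $J_n$ shrink exponentially fast.
\end{proof}

\subsection{Finding a smooth ray}\label{smooth}

The field line ascending from a point $y\in J_n$ cannot cross the gates. So it stays in $Q_n$ until it meets a singularity or reaches the top. In the first case we say that $y$ {\bit crashes}. The compact set $Q_n\cap\{u\geq s_n\}$ contains finitely many singularities, so finitely many points crash, and the endpoints of $J_n$ do not. For all other $y$, let $\varphi_n(y)\in J_{n-1}$ be the upper end of the line. \vs

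The map $\varphi_n$ is continuous and strictly increasing on its domain. Let $\varphi_n^-(y)$ and $\varphi_n^+(y)$ be its limits at $y$ from the left and from the right, with $\varphi_n^\pm=\varphi_n$ at the endpoints. Then $\varphi_n^-:J_n\to J_{n-1}$ is left-continuous, and
\begin{equation}\label{mono}
\varphi_n^-(y)\leq\varphi_n^+(y)<\varphi_n^-(y')\qquad\text{whenever}\ y<y'.
\end{equation}

\begin{lemma}\label{jump}
If $y\in J_n$ crashes, then $\varphi_n^-(y)<\varphi_n^+(y)$.
\end{lemma}

\begin{proof}
Let $\omega$ be the singularity reached from $y$. Descend from $\omega$ along a different field line, continuing in any way through other singularities, to a point $p$ at the level $s_n$. Then $p\neq y$, because the only way up from $y$ is the original line to $\omega$.

Take non-crashing points $y'<y<y''$, and let $Q'$ be the part of $Q_n$ between their field lines. The descending path cannot meet these lines, so $p\in Q'$. As $y'$ and $y''$ can be arbitrarily close to $y$, it follows that $p\notin J_n$. A short arc of the level curve through $p$ is therefore disjoint from $\bd Q'$, and so lies in $Q'$, for every choice of $y'$ and $y''$.

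Choose two points of this arc whose ascending lines meet no singularity in $Q_n$. These lines reach the top at two distinct points. Both points lie between $\varphi_n(y')$ and $\varphi_n(y'')$ for all $y'$ and $y''$, which proves the lemma.
\end{proof}

Call a sequence $(y_n)_{n\in\ZZ}$ a {\bit chain} if $y_n\in J_n$ and $\varphi_n^-(y_n)=y_{n-1}$ for all $n$. Each point of $J_m$ generates a partial chain, indexed by $n\leq m$. Suppose a sequence of partial chains, with $m\to+\infty$, is non-decreasing at every index. Then its limit is a chain, by left-continuity. The partial chains generated by the left endpoints $p_m^-$ have this property, so chains exist. The pointwise supremum $(z_n)$ of all chains is again a chain, since the maps $\varphi_n^-$ are increasing and left-continuous.

\begin{lemma}\label{last}
The point $z_n$ does not crash if $n$ is large enough.
\end{lemma}

\begin{proof}
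Suppose $z_m$ crashes for arbitrarily large $m$. For each such $m$, let $w^m$ be the partial chain generated by $w^m_{m-1}:=\varphi_m^+(z_m)$. By Lemma \ref{jump} and \eqref{mono}, we have $w^m_n>z_n$ for all $n<m$. If $m<m'$ are two such indices, then $w^{m'}_m>z_m$, and \eqref{mono} gives
$$
w^{m'}_{m-1}=\varphi_m^-(w^{m'}_m)>\varphi_m^+(z_m)=w^m_{m-1}.
$$
So the partial chains $w^m$ increase with $m$. Their limit is a chain which is strictly larger than $(z_n)$, a contradiction.
\end{proof}

The construction is equivariant: $\la_x^{(n)}z_n(x)=z_0(T^nx)$. Let $S$ be the set of $x$ for which $z_0(x)$ crashes. By Lemma \ref{last}, almost every forward orbit visits $S$ finitely many times, so $\mu(S)=0$ by recurrence. Hence, for almost every $x$, {\it none} of the points $z_n$ with $n\in\ZZ$ crashes. \vs

The field lines from $z_n$ to $z_{n-1}$ thus fit together into a smooth ray, which depends equivariantly on $x$. Its part between the levels $s_n$ and $s_{n-1}$ lies in $Q_n$, so it lands at $0$ by Lemma \ref{shrink}. This proves Theorem \ref{abs}.

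\subsection{Back to H\'enon maps}\label{end}

Parts (i) and (ii) of the Main Theorem follow by applying Theorem \ref{abs} and Lemma \ref{fin} to the family of \S\ref{unst}. \vs

For (iii), call a point of an unstable manifold {\it exceptional} if it is the landing point of a broken ray or of three distinct smooth rays in that manifold. Distinct smooth rays are disjoint. So points of the second kind are the centers of pairwise disjoint triods in $\CC$, and by Moore's theorem \cite{Mo} there are at most countably many of them. Since broken rays are countable as well, each unstable manifold has at most countably many exceptional points. \vs

Suppose $\mu$ has entropy $h>0$. By \cite{LY}, there is a measurable partition $\xi$ subordinate to the unstable manifolds such that $f^{-1}\xi$ refines $\xi$ and $H(f^{-1}\xi\,|\,\xi)=h$. By Birkhoff's theorem, the conditional measure on $\xi(x)$ gives mass $\e^{-nh+o(n)}$ to the atom of $f^{-n}\xi$ containing $x$. These conditional measures are therefore non-atomic, so almost no point is exceptional. Together with (i), this proves (iii). \vs

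It remains to prove the Corollary. In either case we have attached to almost every $x$, equivariantly, a finite non-empty set of smooth rays landing at $x$. Averaging the uniform distributions on these sets with respect to $\mu$ gives the required invariant measure. \vs

Finally, suppose $f$ is dissipative, meaning $|\det Df|<1$, and has connected Julia set. Let $K^-$ be the set of points with bounded backward orbit. It contains the unstable manifolds, and by dissipation it equals its own boundary. By \cite{BS1}, $f$ is unstably connected, and the B\"ottcher function extends continuously to $K^-\smallsetminus K^+$. The extension $\phi^+$ satisfies $\phi^+\circ f=(\phi^+)^d$ and $\log|\phi^+|=G^+$. Locally $\phi^+\circ\psi_x$ is a continuous root of a non-vanishing holomorphic function, so it is holomorphic on $\{u_x>0\}$. Hence every closed regular level curve of $u_x$ has flux at least $2\pi$. \vs

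If the family were degenerate, the domains $V_s$ would be bounded and would shrink to $\{0\}$, by \S\ref{deg}. For regular $s\to 0$, the flux of $\bd V_s$, which equals $\Delta u_x(V_s)$, would then tend to $\Delta u_x(\{0\})=0$. This contradiction shows that case (ii) holds.

\end{document}
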